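\documentclass[10pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\title{A short proof of the $p$-adic continuity of Stienstra's matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vlasenko's congruences for matrices of coefficients of powers of a Laurent polynomial. It rests on one induction, which shows that certain explicit Laurent polynomials are sums of derivatives modulo $p^s$. The argument is valid for every prime $p$ and every commutative ring with a Frobenius endomorphism. It also yields the companion congruences for derivatives of these matrices.
\end{abstract}

\tableofcontents

The subject of this note is Theorem~1 of Masha Vlasenko's paper~\cite{V15}. The theorem is hers, and our contribution is the proof in Sections~\ref{sec:lemma} and~\ref{sec:proof}, which uses no result from the literature.

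\section{$p$-adic continuity of Stienstra's matrices}\label{sec:statement}

Fix a prime $p$, a commutative ring $R$ and a ring endomorphism $\Phi$ of $R$ with $\Phi(r)\equiv r^p \pmod p$ for all $r\in R$. Let $\Lambda$ be an element of the ring
\[
L \;=\; R[x_1^{\pm1},\ldots,x_N^{\pm1}]\,.
\]
For $w\in\Z^N$ we abbreviate $x_1^{w_1}\cdots x_N^{w_N}$ to $x^w$. Write $\Delta\subset\R^N$ for the Newton polytope of $\Lambda$ and $\Delta^\circ$ for its interior, taken inside the affine span of $\Delta$. Put $J=\Delta^\circ\cap\Z^N$. For $s\ge0$ let $\alpha_s$ be the $J\times J$ matrix over $R$ with entries
\[
(\alpha_s)_{u,v}\;=\;\text{the coefficient of } x^{p^sv-u} \text{ in } \Lambda^{p^s-1}\,.
\]
In particular $\alpha_0$ is the identity matrix. Maps and congruences are applied to matrices and vectors entry by entry.

\begin{theorem}[Vlasenko]\label{thm:main}
\begin{itemize}
\item[(i)] For all $s\ge1$ one has
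\[
\alpha_s\;\equiv\;\alpha_1\,\Phi(\alpha_1)\cdots\Phi^{s-1}(\alpha_1) \pmod p\,.
\]
\item[(ii)] If $\alpha_1$ is invertible modulo $p$, then for all $s\ge1$ one has
\[
\alpha_{s+1}\,\Phi(\alpha_s)^{-1}\;\equiv\;\alpha_s\,\Phi(\alpha_{s-1})^{-1} \pmod{p^s}\,.
\]
\end{itemize}
\end{theorem}

Under the hypothesis of~(ii), part~(i) shows that all $\alpha_s$ and their images under powers of $\Phi$ are invertible modulo $p$, and hence modulo every power of $p$. An inverse occurring in a congruence modulo $p^k$ is taken over $R/p^kR$. The hypothesis in~\cite{V15}, that all $\alpha_s$ are invertible, implies the one above.

The matrices $\alpha_s$ come from Stienstra's work on formal groups~\cite{St87}. The proof of Theorem~\ref{thm:main} in~\cite{V15} uses the ghost terms of Mellit and Vlasenko~\cite{MV} and a sum over indecomposable tuples. The simplest earlier proof known to us is Vlasenko's second one~\cite[\S\S2--3]{V18}. There one defines an auxiliary sequence of Laurent polynomials by a recursion, and proves by induction a divisibility property and a bound on their Newton polytopes. From these one extracts matrices $\gamma_i$ with $\alpha_s=\sum_{i=1}^s\gamma_i\,\Phi^i(\alpha_{s-i})$. A further induction then compares two such sums term by term, by means of telescoping products. This method was extended to tuples of polynomials by Varchenko and Zudilin~\cite{VZ}, and the ghost method remains in use, see~\cite{Kor}.

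A cohomological proof was given by Beukers and Vlasenko~\cite{BV}, for odd $p$ and $p$-adically complete rings of characteristic zero, building on ideas of Katz~\cite{Katz}. They construct a Cartier operator on a completed module of rational functions, and show by a contraction argument that the quotient of this module by formal derivatives is free of rank $\#J$. Their proof also identifies the limit of $\alpha_s\,\Phi(\alpha_{s-1})^{-1}$ as the matrix of this operator, a matter we do not address.

We take from~\cite{Katz,BV} the idea of working modulo derivatives. The two elementary facts about derivatives used below, namely their description by divisibility of coefficients and the fact that $m$th powers behave as constants modulo $m$, appear in~\cite[\S2 and Lemma~5.1]{BV}. Passing from $\Lambda^{p^i-1}$ to $\Lambda^{p^{i+1}-1}$ by multiplication with a $p^i$th power is a step used in~\cite[\S2]{V18}. What we have not found in the literature is the induction of Lemma~\ref{lem:main}, in which the congruences already proved supply the next power of $p$. It replaces the auxiliary sequences and the telescoping of~\cite{V18}. Unlike~\cite{BV}, it needs no rational functions, series expansions, completions or freeness theorem.

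\section{Main lemma on derivatives modulo $p^s$}\label{sec:lemma}

Let $\psi:L\to L$ be the $R$-linear map
\[
\psi\Bigl(\sum_w g_w\,x^w\Bigr)\;=\;\sum_w g_{pw}\,x^w\,.
\]
Thus $\psi^i(G)$ records the coefficients of $G$ at the points of $p^i\Z^N$.

\begin{lemma}\label{lem:main}
Let $s\ge1$ and $G_1,\ldots,G_{s+1}\in L$. Suppose that for every $1\le i\le s$
\begin{itemize}
\item[(a)] $\psi^i(G_i)\equiv0\pmod{p^i}$;
\item[(b)] $G_{i+1}\equiv\Gamma^{p^i}G_i\pmod{p^i}$ for some $\Gamma\in L$, which may depend on $i$.
\end{itemize}
Then $\psi^s(G_{s+1})\equiv0\pmod{p^s}$.
\end{lemma}

\begin{proof}
Put $\theta_j=x_j\,\partial/\partial x_j$ and
\[
E_i\;=\;p^iL+\theta_1L+\cdots+\theta_NL\,.
\]
Since $\theta_jx^w=w_jx^w$, a Laurent polynomial lies in $E_i$ exactly when, for every $w$, its coefficient at $x^w$ is a multiple of $\gcd(p^i,w)=\gcd(p^i,w_1,\ldots,w_N)$. So it suffices to show that $G_{s+1}\in E_s$. We have $G_1\in L=E_0$, and we claim that for $1\le i\le s$
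\[
G_i\in E_{i-1}\quad\Longrightarrow\quad G_i\in E_i\quad\Longrightarrow\quad G_{i+1}\in E_i\,.
\]
For the first implication, note that $\gcd(p^i,w)=\gcd(p^{i-1},w)$ unless $w\in p^i\Z^N$, and for such $w$ the coefficient of $G_i$ is a multiple of $p^i$ by~(a). The second follows from~(b), because the Leibniz rule gives $\Gamma^{p^i}\theta_j(H)\equiv\theta_j(\Gamma^{p^i}H)\pmod{p^i}$ for all $H\in L$, so that $\Gamma^{p^i}E_i\subseteq E_i$.
\end{proof}

\section{Proof of Theorem 1}\label{sec:proof}

Extend $\Phi$ to $L$ by $\Phi(x_j)=x_j^p$. For a $J\times J$ matrix $A$ over $R$, to be chosen later, consider the column vectors
\[
F_t\;=\;\bigl(x^u\Lambda^{p^t-1}\bigr)_{u\in J}\quad(t\ge0)\,,\qquad\qquad G_t\;=\;F_t-A\,\Phi(F_{t-1})\quad(t\ge1)\,.
\]
We will apply Lemma~\ref{lem:main} to the entries of $G_t$, using the following two formulas.

By convexity $u+(p^t-1)\Delta\subseteq p^t\Delta^\circ$ for $u\in J$. Hence the entries of $F_t$ and of $\Phi(F_{t-1})$ are supported in $p^t\Delta^\circ$. The points of $p^t\Z^N$ in this set are the $p^tv$ with $v\in J$. The coefficients of $F_t$ and $\Phi(F_{t-1})$ at $x^{p^tv}$ are the $v$th columns of $\alpha_t$ and $\Phi(\alpha_{t-1})$ respectively. Therefore
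\begin{equation}\label{eq:psi}
\psi^t(G_t)\;=\;\bigl(\alpha_t-A\,\Phi(\alpha_{t-1})\bigr)\,F_0\,.
\end{equation}
The entries of $F_0$ are distinct monomials, so $\psi^t(G_t)\equiv0\pmod{p^k}$ is equivalent to $\alpha_t\equiv A\,\Phi(\alpha_{t-1})\pmod{p^k}$.

Next let $t\ge i\ge1$ and $\Gamma=\Lambda^{p^{t-i}-1}$. Then $F_t=\Gamma^{p^i}F_i$ and $\Phi(F_{t-1})=\Phi(\Gamma)^{p^{i-1}}\Phi(F_{i-1})$. Raising $\Phi(\Gamma)\equiv\Gamma^p\pmod p$ to the power $p^{i-1}$ gives $\Phi(\Gamma)^{p^{i-1}}\equiv\Gamma^{p^i}\pmod{p^i}$, whence
\begin{equation}\label{eq:step}
G_t\;\equiv\;\Gamma^{p^i}G_i\pmod{p^i}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Take $A=\alpha_1$, so that $\psi(G_1)=0$ by~\eqref{eq:psi}. For any $t\ge1$, formula~\eqref{eq:step} lets us apply the lemma with $s=1$ to the pair $G_1,G_t$. Thus $\psi(G_t)$, and with it $\psi^t(G_t)$, vanishes modulo $p$. By~\eqref{eq:psi} this says that $\alpha_t\equiv\alpha_1\Phi(\alpha_{t-1})\pmod p$, and~(i) follows on iterating.

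(ii) We use induction on $s\ge1$. Take $A\equiv\alpha_s\,\Phi(\alpha_{s-1})^{-1}\pmod{p^s}$. By the earlier cases of~(ii), of which none is needed when $s=1$, we have
\[
A\;\equiv\;\alpha_i\,\Phi(\alpha_{i-1})^{-1}\pmod{p^i}\qquad\text{for } 1\le i\le s\,.
\]
By~\eqref{eq:psi} this is condition~(a) of the lemma, and~\eqref{eq:step} with $t=i+1$ is condition~(b). Thus $\psi^s(G_{s+1})$, and with it $\psi^{s+1}(G_{s+1})$, vanishes modulo $p^s$. By~\eqref{eq:psi} this says that $\alpha_{s+1}\,\Phi(\alpha_s)^{-1}\equiv A\pmod{p^s}$.
\end{proof}

\section{Application to derivations of $R$}\label{sec:der}

In~\cite{V18} the theorem has a third part, which is not in~\cite{V15}. It follows from the main lemma in the same way.

\begin{theorem}[{\cite[Theorem~1(iii)]{V18}}]\label{thm:der}
Suppose that $\alpha_1$ is invertible modulo $p$, and let $D$ be a derivation of $R$. Then for all $s,m\ge0$
\[
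D\bigl(\Phi^m(\alpha_{s+1})\bigr)\,\Phi^m(\alpha_{s+1})^{-1}\;\equiv\;D\bigl(\Phi^m(\alpha_s)\bigr)\,\Phi^m(\alpha_s)^{-1}\pmod{p^{s+m}}\,.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:main} remains true with all moduli multiplied by $p^m$, provided that $G_1\equiv0\pmod{p^m}$. Indeed, its proof applies word for word to the modules $p^mE_i$, which consist of the Laurent polynomials whose coefficient at each $x^w$ is a multiple of $p^m\gcd(p^i,w)$.

Also $D(\Phi^m(r))\in p^mR$ for all $r\in R$. This follows by induction on $m$ on applying $D\circ\Phi^{m-1}$ to $\Phi(r)=r^p+pr'$, and it settles the case $s=0$.

Let $s\ge1$ and assume the earlier cases. A tilde will mean that $\Phi^m$ is applied to coefficients, the variables $x_j$ being left unchanged. Let $D$ act on $L$ through the coefficients as well. Choose a matrix $B$ over $R$ with $B\equiv D(\tilde\alpha_s)\,\tilde\alpha_s^{-1}\pmod{p^{s+m}}$. The earlier cases give
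\begin{equation}\label{eq:B}
D(\tilde\alpha_i)\;\equiv\;B\,\tilde\alpha_i\pmod{p^{i+m}}\qquad\text{for } 0\le i\le s\,.
\end{equation}
With $i=0$ this shows that $B\equiv0\pmod{p^m}$. Put $H_t=D(\tilde F_t)-B\tilde F_t$. Then $H_1\equiv0\pmod{p^m}$, and as in~\eqref{eq:psi}
\[
\psi^t(H_t)\;=\;\bigl(D(\tilde\alpha_t)-B\,\tilde\alpha_t\bigr)F_0\,,
\]
so~\eqref{eq:B} is condition~(a) modulo $p^{i+m}$. Condition~(b) holds with $\Gamma=\tilde\Lambda^{p-1}$, since
\[
H_{i+1}-\Gamma^{p^i}H_i\;=\;p^i\,\Gamma^{p^i-1}D(\Gamma)\,\tilde F_i\;\equiv\;0\pmod{p^{i+m}}\,.
\]
Hence $\psi^{s+1}(H_{s+1})\equiv0\pmod{p^{s+m}}$, that is, $D(\tilde\alpha_{s+1})\,\tilde\alpha_{s+1}^{-1}\equiv B\pmod{p^{s+m}}$.
\end{proof}

\section{An example}\label{sec:example}

Take $p=2$, $R=\Z_2[[z]]$ with $\Phi(z)=z^2$, and $\Lambda=1+zx+x^3$. Here $J=\{1,2\}$ and
\[
\alpha_1=\begin{pmatrix}z&1\\1&0\end{pmatrix},\qquad
\alpha_2=\begin{pmatrix}z^3+3&3z\\3z^2&3\end{pmatrix},\qquad
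A=\alpha_2\,\Phi(\alpha_1)^{-1}=\begin{pmatrix}3z&3-2z^3\\3&0\end{pmatrix}.
\]
The second entry of $G_2$ is
\[
x^2\Lambda^3-3\,\Phi(x\Lambda)\;=\;-2x^2+3zx^3+(z^3+3)x^5+6zx^6+3z^2x^7+3zx^9+x^{11}\,.
\]
Its coefficients at $x^2$ and $x^6$ are even because it lies in $E_1$, and those at $x^4$ and $x^8$ vanish by the choice of $A$. So it lies in $E_2$, which forces the second rows of $\alpha_3$ and $A\,\Phi(\alpha_2)$ to agree modulo $4$. These rows are
\[
\bigl(7z^6+140z^3+21,\;\;105z^2\bigr)\qquad\text{and}\qquad\bigl(3z^6+9,\;\;9z^2\bigr)\,.
\]

The example also shows that the order of the factors in Theorem~\ref{thm:main}(ii) matters. A remark following the theorem in~\cite{V15} asserts the congruence
\[
\Phi(\alpha_s)^{-1}\alpha_{s+1}\;\equiv\;\Phi(\alpha_{s-1})^{-1}\alpha_s\pmod{p^s}
\]
as well. When $\Phi$ is the identity, as in the applications made there, this follows from~(ii) by conjugating with $\alpha_s$. In general it fails. For $s=1$ it would give $\alpha_2\equiv\Phi(\alpha_1)\,\alpha_1\pmod p$, whereas in our example the upper right entries of these two matrices are $3z$ and $z^2$.

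\end{document}
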